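\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\phg}{\mathrm{phg}}
\newcommand{\kg}{\mathbbm{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On Beals--Greiner symbols and the groupoid calculus of a Lie filtration.}
\author{Claude}
\date{Autonomous unpublished manuscript}

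\begin{document}
\maketitle

\begin{abstract}
Couchet and Yuncken identified the Heisenberg calculus of Beals and Greiner with the groupoid calculus on contact manifolds and codimension $1$ foliations. We determine when such an identification holds for an arbitrary filtered manifold, and for an arbitrary system of H\"ormander vector fields, equiregular or not. In a chart with flat connection $\nabla$, the Beals--Greiner formula yields the groupoid calculus of the filtration $\F$ if and only if $\nabla_{\F^i}\F^j\subset\F^{i+j}$, and if and only if it yields a filtered algebra. The same is true for every torsion-free connection. The condition is empty in depth $2$, which covers all Heisenberg manifolds. In depth $3$ it can fail in every chart. On a filtered manifold, we also show that a field of coordinate systems gives the groupoid calculus, in one order or in all orders, exactly when it is privileged.
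\end{abstract}

\section{Introduction: From Heisenberg manifolds to arbitrary Lie filtrations.}

There are two ways of attaching pseudodifferential operators to vector fields $X_1,\dots,X_N$ with weights $w_1,\dots,w_N$. The first is symbolic. One sets $\sigma_X(x,\xi)=\xi(X(x))$, takes a function $f(x,\eta)$ which is polyhomogeneous for the weighted dilations of $\eta$, and applies the Kohn--Nirenberg formula, in some chart, to
\begin{equation}\label{eq:BG}
q(x,\xi)=f(x,\sigma(x,\xi)),\qquad \sigma=(\sigma_{X_1},\dots,\sigma_{X_N}).
\end{equation}
This is how Beals and Greiner \cite{BG} define their calculus on a manifold with a hyperplane bundle, called a Heisenberg manifold. Related symbol classes in step $2$ go back to Nagel and Stein \cite{NS}. We call the resulting operators \emph{Beals--Greiner operators}, whatever the fields and weights.

The second way uses distributions on a tangent groupoid which are homogeneous modulo smooth densities. It originates with Debord and Skandalis \cite{DS}. It was developed by van Erp and Yuncken \cite{vEY} for filtered manifolds, and by Androulidakis, Mohsen and Yuncken \cite{AMY} for filtrations of non-constant rank. We call it the \emph{groupoid calculus}.

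Couchet and Yuncken \cite[Theorem 1.12]{CY} characterised polyhomogeneous symbols as restrictions of functions of one more variable which are homogeneous modulo Schwartz functions. Using local normal forms, they deduced that the two calculi agree on contact manifolds and codimension $1$ foliations \cite[Theorems 1.3 and 5.17]{CY}. They expected the same on all Heisenberg manifolds, and a similar comparison with Melin's calculus \cite{Melin} on all filtered manifolds, and they named privileged coordinates as the difficulty.

Differential operators of order two already show what can go wrong. In a chart, write $\nabla_XY=\sum_aX(Y^a)\partial_a$.

\begin{proposition}\label{prop:toy}
The operator with Kohn--Nirenberg symbol $-\sigma_X\sigma_Y$ is $XY-\nabla_XY$.
\end{proposition}

\begin{proof}
Both are equal to $\sum_{a,b}X^aY^b\partial_a\partial_b$.
\end{proof}

So the weight of $\nabla_XY$ should not exceed the sum of the weights of $X$ and $Y$. We prove that this is the only obstruction. Denote by $\F^j$ the vector fields of weight at most $j$.

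\begin{theorem}\label{thm:intro}
Let $\F$ be the filtration of a filtered manifold, or the filtration by bracket length of a system of vector fields satisfying H\"ormander's condition. For a given chart, the following are equivalent:
\begin{enumerate}
\item $\nabla_{\F^i}\F^j\subset\F^{i+j}$ for all $i,j$.
\item For every $m\in\C$, the Beals--Greiner operators of order $m$ are the operators of order $m$ of the groupoid calculus.
\item The Beals--Greiner operators form a filtered algebra.
\end{enumerate}
\end{theorem}

This is a special case of Theorem \ref{thm:main} below, which treats every Lie filtration and every torsion-free connection. Condition 1 is empty in depth $2$, so we obtain the first statement expected in \cite{CY}, together with its extension to any corank and to singular structures.

\begin{theorem}\label{thm:depth2}
For every Lie filtration of depth $2$, of constant rank or not, the Beals--Greiner operators in any chart are those of the groupoid calculus. In particular the calculi of \cite{BG} and \cite{vEY} coincide on every Heisenberg manifold.
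\end{theorem}

The bound on the depth is optimal, even if one is free to choose the chart.

\begin{theorem}\label{thm:depth3}\leavevmode
\begin{enumerate}
\item For the step $3$ H\"ormander system $\partial_z,\ x\partial_y-y\partial_x,\ z^2\partial_x,\ z^2\partial_y$ on $\R^3$, there is no chart around $0$ in which the Beals--Greiner operators form a filtered algebra.
\item There is an equiregular distribution with growth vector $(3,6,10)$ for which the two classes of operators differ in every chart, on every non-empty open set, and in every order.
\end{enumerate}
\end{theorem}

On a filtered manifold one can replace the chart by a smooth field $\Phi$ of coordinate systems, one centred at each point. This gives classes of operators $\Psi^m_\Phi$, see Definition \ref{def:Phi}. The role of privileged coordinates is then as follows.

\begin{theorem}\label{thm:priv}
Let $\Phi$ be a smooth field of coordinate systems, linearly adapted to a filtered manifold. The following are equivalent:
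\begin{enumerate}
\item The coordinates $\Phi(x,\cdot)^{-1}$ are privileged at $x$, for every $x$.
\item $\Psi^m_\Phi$ is the groupoid calculus of order $m$, for every $m\in\C$.
\item $\Psi^m_\Phi$ is the groupoid calculus of order $m$, for one $m\in\C$.
\end{enumerate}
\end{theorem}

Let us compare with what is known. On filtered manifolds, Dave and Haller \cite{DH1,DH2} described the groupoid calculus by kernel expansions in exponential coordinates. Fermanian-Kammerer, Fischer and Flynn \cite{FFF} described it by operator-valued symbols, again in exponential coordinates. McDonald \cite{Mc2} extended the characterisation of symbols to the log-polyhomogeneous case. The Heisenberg case of Theorem \ref{thm:depth2} and the implication $1)\Rightarrow2)$ of Theorem \ref{thm:priv} are close to these works, once they are combined with the charts of the tangent groupoid in \cite{CP,HH}. To our knowledge, the criterion itself, the converse statements, Theorem \ref{thm:depth3}, and the description of the singular calculus of \cite{AMY} by scalar symbols on $T^*M$ are new.

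Theorem \ref{thm:priv} applies to any calculus defined by polyhomogeneous symbols in privileged coordinates. We have not had access to the unpublished preprint \cite{Melin}, and we make no claim about its particular conventions.

\subsection{Lie filtrations, their symbols and the main theorem.}

Throughout, $M$ is a manifold of dimension $n$ and $\X$ is its sheaf of real vector fields. All operators are properly supported.

\begin{definition}
A \emph{Lie filtration} of depth $r$ is a sequence $0=\F^0\subset\F^1\subset\dots\subset\F^r=\X$ of locally finitely generated sheaves of $C^\infty$-modules with $[\F^i,\F^j]\subset\F^{i+j}$, where $\F^j=\X$ for $j\ge r$. A \emph{generating family} on an open set $U$ is a list of vector fields $X_1,\dots,X_N$ with weights $w_j\in\{1,\dots,r\}$, such that each $\F^i|_U$ is generated by the $X_j$ with $w_j\le i$.
\end{definition}

These are the filtered foliations of \cite{AMY}. A filtered manifold is the case where each $\F^j$ consists of the sections of a subbundle $H^j$. One may then take a frame as generating family. We shall sometimes assume:
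\begin{equation}\tag{NV}\label{NV}
\text{the sections of the first non-zero module $\F^w$ have no common zero.}
\end{equation}
This holds for filtered manifolds. It also holds for the filtration by bracket length of a H\"ormander system, since all brackets vanish at a common zero of the fields.

Given weights, we write $\delta_t\eta=(t^{w_1}\eta_1,\dots,t^{w_N}\eta_N)$. For a multi-index $\beta$ we write $|\beta|=\sum\beta_j$ and $[\beta]=\sum w_j\beta_j$. With $L$ a common multiple of the weights, we put
\[
\rho(\eta,t)=\Big(t^{2L}+\sum_j\eta_j^{2L/w_j}\Big)^{1/2L},\qquad \rho(\eta)=\rho(\eta,0).
\]

\begin{definition}
For $\mu\in\R$, the space $S^\mu$ consists of the $f\in C^\infty(U\times\R^N)$ such that $\partial_x^\gamma\partial_\eta^\beta f=O((1+\rho(\eta))^{\mu-[\beta]})$ for all $\beta,\gamma$, locally uniformly in $x$. For $m\in\C$, we write $f\in S^m_\phg$ if there are smooth functions $f_j$ on $U\times(\R^N\setminus0)$, homogeneous of degree $m-j$ for the $\delta_s$, $s>0$, with $f-\sum_{j<J}\chi f_j\in S^{\mathrm{Re}\,m-J}$ for all $J$. Here $\chi(\eta)$ is smooth, equal to $0$ near $0$ and to $1$ near infinity.
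\end{definition}

\begin{definition}\label{def:BG}
Let $S^m_\F$ be the space of functions on $T^*M$ which, locally over $M$, have the form \eqref{eq:BG} for a generating family and some $f\in S^m_\phg$. For a torsion-free connection $\nabla$ and $q\in S^m_\F$, put
\[
\Op_\nabla(q)\varphi(x)=\frac1{(2\pi)^n}\int_{T^*_xM}\int_{T_xM}e^{-i\xi(z)}\,q(x,\xi)\,\chi(x,z)\,\varphi(\exp^\nabla_xz)\,dz\,d\xi,
\]
where $\chi$ equals $1$ near the zero section and is supported close to it. We denote by $\Psi^m_{\nabla,\F}$ the set of sums of such an operator and a smoothing operator.
\end{definition}

This is the usual quantization attached to a connection, see \cite{Widom}. For the flat connection of a chart it is the Kohn--Nirenberg quantization up to smoothing operators, so $\Psi^m_{\nabla,\F}$ is then the set of Beals--Greiner operators. We write $\Psi^m_\F$ for the groupoid calculus, which is recalled in Section \ref{sec:groupoid}.

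We call $\nabla$ \emph{compatible} with $\F$ if $\nabla_{\F^i}\F^j\subset\F^{i+j}$ for all $i,j$. By the Leibniz rule, this can be tested on a generating family.

\begin{theorem}\label{thm:main}
Let $\F$ be a Lie filtration and $\nabla$ a torsion-free connection on $M$. Consider the statements:
\begin{enumerate}
\item $\nabla$ is compatible with $\F$.
\item $\Psi^m_{\nabla,\F}=\Psi^m_\F$ for all $m\in\C$.
\item $\Psi^i_{\nabla,\F}\circ\Psi^j_{\nabla,\F}\subset\Psi^{i+j}_{\nabla,\F}$ for all integers $i,j$.
\item There is a Lie filtration $\G\supset\F$, with which $\nabla$ is compatible, such that $\Psi^m_{\nabla,\F}=\Psi^m_\G$ for all $m\in\C$.
\end{enumerate}
Then $1)\Rightarrow2)\Rightarrow3)\Leftrightarrow4)$. If \eqref{NV} holds, all four are equivalent.
\end{theorem}

Thus, with no hypothesis on $\F$, the Beals--Greiner operators are a groupoid calculus as soon as they are a filtered algebra. Without \eqref{NV} the implication $2)\Rightarrow1)$ is false, see Example \ref{ex:hole}. We do not know whether $3)\Rightarrow2)$ holds without it.

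\subsection{Outline of the paper.}

Section \ref{sec:prelim} sharpens the extension theorem of \cite{CY} and puts both calculi in a common form. Section \ref{sec:suff} proves $1)\Rightarrow2)$ of Theorem \ref{thm:main}, and Section \ref{sec:nec} proves the other implications. Section \ref{sec:app} contains the proofs of Theorems \ref{thm:depth2}, \ref{thm:priv} and \ref{thm:depth3}.

\section{Preliminaries.}\label{sec:prelim}

\subsection{On homogeneous extensions of symbols.}

For a function $f$ on $U\times\R^N$ and a given order $m$, put
\[
f^\sharp(x,\eta,t)=t^mf(x,\delta_{1/t}\eta),\qquad t>0.
\]
This function is homogeneous of degree $m$ for $(\eta,t)\mapsto(\delta_s\eta,st)$. The next lemma is the familiar description of classical symbols by a compactification, compare \cite{EM}.

\begin{lemma}\label{lem:sharp}
A smooth function $f$ lies in $S^m_\phg$ if and only if $f^\sharp$ extends smoothly to $\{t\ge0,\ (\eta,t)\ne0\}$.
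\end{lemma}

\begin{proof}
Let $f\in S^m_\phg$. For $\eta$ in a compact subset of $\R^N\setminus0$ and $t$ small,
\[
f^\sharp-\sum_{j<J}t^jf_j=t^mR_J(x,\delta_{1/t}\eta),\qquad R_J\in S^{\mathrm{Re}\,m-J}.
\]
The derivative $\partial_x^\gamma\partial_\eta^\beta\partial_t^l$ of the right side is $O(t^{J-l})$. As $J$ is arbitrary, every derivative of $f^\sharp$ extends continuously to $t=0$.

Conversely, Taylor's formula gives $f^\sharp=\sum_{j<J}t^jf_j+t^Jh_J$ on $\{\eta\ne0,\ t\ge0\}$, with $f_j$ and $h_J$ smooth and homogeneous of degrees $m-j$ and $m-J$. By homogeneity, $\partial_x^\gamma\partial_\eta^\beta h_J(x,\eta,1)=O(\rho(\eta)^{\mathrm{Re}\,m-J-[\beta]})$ for $\rho(\eta)\ge1$.
\end{proof}

We need \cite[Theorem 1.12]{CY} for complex orders and without decay in $t$. The following version also shows that two dilations, such as $s=2$ and $s=3$, are enough. Homogeneity modulo Schwartz functions in the sense of \cite{CY} lies between conditions 2 and 3.

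\begin{theorem}\label{thm:ext}
Let $m\in\C$, and let $\Sigma\subset(1,\infty)$ generate a dense subgroup of $\R^*_+$. The following are equivalent:
\begin{enumerate}
\item $f\in S^m_\phg$.
\item $f=u|_{t=1}$, where $u\in C^\infty(U\times\R^{N+1})$ agrees on $\{\rho(\eta,t)\ge1\}$ with a homogeneous function of degree $m$.
\item $f=u|_{t=1}$, where $u\in C^\infty(U\times\R^N\times[0,\infty))$ and, for each $s\in\Sigma$, all derivatives of $g_s=s^{-m}u(x,\delta_s\eta,st)-u(x,\eta,t)$ decrease rapidly in $\eta$, locally uniformly in $(x,t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $1)\Rightarrow2)$, use Lemma \ref{lem:sharp} to extend $f^\sharp$ smoothly from $U\times\{\rho=1,\ t\ge0\}$ to $U\times\{\rho=1\}$. Then extend by homogeneity and cut off near the origin. The implication $2)\Rightarrow3)$ is clear.

Assume 3). Fix $a\in\Sigma$ and $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,1]$, and put
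\[
h(x,\eta,t)=u(x,\eta,t)+\sum_{l\ge0}a^{-lm}\,\psi(a^lt)\,g_a(x,\delta_{a^l}\eta,a^lt).
\]
The series converges in $C^\infty$ on $\{\eta\ne0\}$, and all derivatives of $h-u$ decrease rapidly as $\eta\to\infty$. By telescoping,
\begin{equation}\label{eq:discrete}
h(x,\delta_a\eta,at)=a^mh(x,\eta,t),\qquad 0\le t\le1.
\end{equation}
Hence the Taylor coefficients $f_j$ of $h$ at $t=0$ satisfy $f_j\circ\delta_a=a^{m-j}f_j$. For $s\in\Sigma$, the function $s^{j-m}f_j\circ\delta_s-f_j$ satisfies the same relation and decreases rapidly, so it vanishes. By density and continuity, $f_j$ is homogeneous of degree $m-j$.

Now let $1\le\rho(\eta)\le a$ and $l\ge0$. By \eqref{eq:discrete} and Taylor's formula,
\[
\Big(h|_{t=1}-\sum_{j<J}f_j\Big)(x,\delta_{a^l}\eta)=a^{lm}\Big(h(x,\eta,a^{-l})-\sum_{j<J}a^{-lj}f_j(x,\eta)\Big)=O\big(a^{l(\mathrm{Re}\,m-J)}\big),
\]
and the same bound holds for all derivatives in $(x,\eta)$. These are the estimates which define $S^{\mathrm{Re}\,m-J}$.
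\end{proof}

\textbf{Remark:} The condition on $\Sigma$ is necessary. If $\Sigma\subset a^{\mathbb Z}$, then $u=\rho(\eta,t)^{m+2\pi i/\log a}$, cut off near the origin, satisfies 3), but $u|_{t=1}\notin S^m_\phg$.

\begin{lemma}\label{lem:add}
Let $Z_1,\dots,Z_l$ be vector fields with weights $w'_i$, and suppose that $\sigma_{Z_i}=g_i(x,\sigma)$ with $g_i\in S^{w'_i}_\phg$. Then the families $(X_j)$ and $(X_j,Z_i)$ define the same functions \eqref{eq:BG} of each order $m$.
\end{lemma}

\begin{proof}
Taking real parts, we may assume that $g=(g_i)$ is real. Write $g^\sharp=(g_i^\sharp)$, each $g_i$ being taken with its own order. If $F(x,\eta,\eta')$ is polyhomogeneous, so is $f=F(x,\eta,g(x,\eta))$ by Lemma \ref{lem:sharp}, because $f^\sharp=F^\sharp(x,\eta,g^\sharp,t)$.

Conversely, let $f\in S^m_\phg$. Choose $\psi\in C_c^\infty(\R^l)$ with $\psi(0)=1$ and put
\[
h(x,\eta,\eta',t)=f^\sharp(x,\eta,t)\,\psi\big(\delta_{1/\rho(\eta,t)}(\eta'-g^\sharp(x,\eta,t))\big).
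\]
This is homogeneous of degree $m$. On its support we have $|\eta'_i|\le C\rho(\eta,t)^{w'_i}$, locally in $x$. It therefore extends smoothly by zero to the points where $(\eta,t)=0$ and $\eta'\ne0$. So $F=h|_{t=1}$ is polyhomogeneous, and $F(x,\eta,g(x,\eta))=f(x,\eta)$.
\end{proof}

Comparing two generating families with their union, we see that $S^m_\F$ can be computed in any one of them.

\subsection{On kernels and the groupoid calculus.}\label{sec:groupoid}

By a \emph{kernel} on $U$ we mean a smooth family $k=(k_x)_{x\in U}$ of distributions in $v\in\R^N$ whose support is proper over $U$. We put $\hat k(x,\eta)=\langle k_x,e^{iv\cdot\eta}\rangle$, and denote by $I^m$ the set of kernels with $\hat k\in S^m_\phg$. The inverse Fourier transform of a symbol is smooth and rapidly decreasing away from $v=0$, by integration by parts. So every $f\in S^m_\phg$ equals $\hat k$ up to a Schwartz function, for some $k\in I^m$ supported as close to $v=0$ as we wish.

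The Debord--Skandalis action is $\alpha_s(x,v,t)=(x,\delta_sv,t/s)$. Let $\mathbb I^m$ be the set of kernels $\kg$ on $U\times\R$ such that $\alpha_{s*}\kg-s^m\kg$ is smooth for every $s>0$. The next proof follows that of \cite[Theorem 5.16]{CY}.

\begin{proposition}\label{prop:kernels}
We have $I^m=\mathbb I^m|_{t=1}$. If $k\in I^m$ is supported in $\{\rho(v)\le\epsilon(x)\}$, with $\epsilon$ smooth and positive, then its extension can be chosen supported in $\{\rho(\delta_tv)\le2\epsilon(x)\}$ and exactly homogeneous for $|t|\ge1$.
\end{proposition}

\begin{proof}
The Fourier transform of $\alpha_{s*}\kg$ is $\hat\kg(x,\delta_s\eta,st)$. So if $\kg\in\mathbb I^m$, then $u=\hat\kg$ satisfies condition 3 of Theorem \ref{thm:ext}, and $\kg|_{t=1}\in I^m$.

Conversely, let $u$ extend $\hat k$ as in condition 2. Its inverse Fourier transform $\check u$ in $\eta$ is smooth away from $v=0$, and $\alpha_{s*}\check u-s^m\check u$ is smooth. Choose a smooth positive function $\tau(t)\ge|t|$ with equality for $|t|\ge1$. Choose $\chi\in C_c^\infty((-2,2))$ equal to $1$ near $[-1,1]$. Then $\kg=\chi(\tau(t)\rho(v)/\epsilon(x))\,\check u$ has the required properties.
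\end{proof}

\begin{definition}\label{def:Phi}
A \emph{quantization map} for a generating family on $U$ is a smooth map $\Phi$ from a neighbourhood of $U\times\{0\}$ in $U\times\R^N$ to $U$, with $\Phi(x,0)=x$ and $\partial_{v_j}\Phi(x,0)=X_j(x)$. For $k$ supported near $v=0$ we put
\[
\Op_\Phi(k)\varphi(x)=\langle k_x,\varphi(\Phi(x,\cdot))\rangle.
\]
An operator on $U$ belongs to $\Psi^m_\Phi$ if its Schwartz kernel is smooth off the diagonal and, near each point of the diagonal, agrees up to a smooth kernel with that of some $\Op_\Phi(k)$, $k\in I^m$.
\end{definition}

The map $\Phi(x,\cdot)$ is a submersion near $0$. Hence $\Op_\Phi(k)$ is smoothing if $k$ is smooth, and only the germ of $\Phi$ along $v=0$ matters. When the generating family is a frame, a quantization map is what we called a linearly adapted field of coordinate systems in Theorem \ref{thm:priv}. With $v\cdot X=\sum v_jX_j$, our two main examples are the flow and the geodesic map:
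\[
\Phi^{\exp}(x,v)=\exp(v\cdot X)\,x,\qquad \Phi^\nabla(x,v)=\exp^\nabla_x(v\cdot X(x)).
\]

The \emph{groupoid calculus} $\Psi^m_\F$ consists of the operators whose Schwartz kernel is smooth off the diagonal and is given near each point of the diagonal, up to a smooth kernel, by $\Op_{\Phi^{\exp}}(\kg|_{t=1})$ with $\kg\in\mathbb I^m$. This is the calculus of \cite[Section 3]{AMY}, written with fibred distributions as in \cite[Section 6]{Mc1}. Restricting to $t\ge0$, or requiring exact homogeneity for large $t$, makes no difference, by Proposition \ref{prop:kernels} and its proof. We quote two facts from \cite{AMY}: the class $\Psi^m_\F$ does not depend on the generating families, and
\begin{equation}\label{eq:algebra}
\Psi^i_\F\circ\Psi^j_\F\subset\Psi^{i+j}_\F.
\end{equation}
By Proposition \ref{prop:kernels}, on the domain of a generating family we have
\begin{equation}\label{eq:groupoid}
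\Psi^m_\F=\Psi^m_{\Phi^{\exp}}.
\end{equation}

\textbf{Remark:} On a filtered manifold this is the calculus of \cite{vEY}. Indeed, for a frame, $(x,v,t)\mapsto(x,\Phi^{\exp}(x,\delta_tv),t)$ defines an exponential chart of the tangent groupoid $\mathbb T_HM$, up to the sign of $v$, in which the zoom action is $\alpha_s$. An essentially homogeneous distribution on $\mathbb T_HM$ is localised to such a chart by a cut-off pulled back from $M\times M$, which is zoom invariant. Conversely, local extensions are glued by a partition of unity on $M$, and a smooth kernel $R$ is extended by $\psi(t)R$, where $\psi\in C_c^\infty((0,\infty))$ and $\psi(1)=1$.

\begin{lemma}\label{lem:BG}\leavevmode
\begin{enumerate}
\item On the domain of a generating family, $\Psi^m_{\nabla,\F}=\Psi^m_{\Phi^\nabla}$.
\item A vector field $Z$ lies in $\Psi^j_{\nabla,\F}$ if and only if $\sigma_Z\in S^j_\F$.
\end{enumerate}
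\end{lemma}

\begin{proof}
Let $k\in I^m$. The function $q=\hat k(x,\sigma(x,\xi))=\langle k_x,e^{i\xi(v\cdot X(x))}\rangle$ is the Fourier transform of the push-forward of $k_x$ by the linear surjection $v\mapsto v\cdot X(x)$. Thus $\Op_\nabla(q)=\Op_{\Phi^\nabla}(k)$ when $k$ is supported near $v=0$. If $f$ is Schwartz, so is $f(x,\sigma)$, because $\sigma(x,\cdot)$ is linear and injective. With a partition of unity, this proves 1).

The argument also shows that the inverse Fourier transform of any $q\in S^j_\F$ is smooth and rapidly decreasing away from the zero section. Now $Z=\Op_\nabla(i\sigma_Z)$. So if $Z-\Op_\nabla(q)$ is smoothing, then $i\sigma_Z-q$ is Schwartz. Finally, Schwartz functions belong to $S^j_\F$, since they extend from the subbundle $\sigma(T^*U)$ to Schwartz functions on $U\times\R^N$. This proves 2).
\end{proof}

\section{Comparing the two calculi.}\label{sec:suff}

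\subsection{Weighted changes of variables.}

A smooth function $g(x,v)$ has \emph{weighted order at least $l$} if $\partial_v^\beta g(x,0)=0$ whenever $[\beta]<l$. In that case $t^{-l}g(x,\delta_tv)$ is smooth across $t=0$. A \emph{weighted change of variables} is a smooth map $\theta(x,v)=v+O(|v|^2)$, defined near $U\times\{0\}$, such that each $\theta_j$ has weighted order at least $w_j$.

Such maps lift to the deformation space. This is an instance of the functoriality of weighted deformation spaces, see \cite{HH,LM}.

\begin{proposition}\label{prop:inv}
Let $\Phi$ and $\Phi'$ be quantization maps with $\Phi(x,v)=\Phi'(x,\theta(x,v))$ for a weighted change of variables $\theta$. Then $\Psi^m_\Phi=\Psi^m_{\Phi'}$ for all $m\in\C$.
\end{proposition}

\begin{proof}
The map $(x,v)\mapsto(x,\theta(x,v))$ is a diffeomorphism between neighbourhoods $W$ and $W'$ of $U\times\{0\}$. Let $\mathbb W=\{(x,v,t):(x,\delta_tv)\in W\}$, define $\mathbb W'$ likewise, and put
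\[
\Theta(x,v,t)=\big(x,\delta_t^{-1}\theta(x,\delta_tv),t\big).
\]
This map is smooth on $\mathbb W$. At $t=0$, its $j$-th component in $\R^N$ is
\[
v_j+\sum_{[\beta]=w_j,\ |\beta|\ge2}\frac{v^\beta}{\beta!}\,\partial_v^\beta\theta_j(x,0).
\]
The sum involves only variables of weight less than $w_j$, so these components define a triangular polynomial diffeomorphism of $\R^N$. Hence $\Theta:\mathbb W\to\mathbb W'$ is a bijective local diffeomorphism. It preserves $(x,t)$ and commutes with every $\alpha_s$.

Let $k\in I^m$ be supported close to $v=0$. By Proposition \ref{prop:kernels}, it has an extension $\kg\in\mathbb I^m$ supported in $\mathbb W$. The support of $\Theta_*\kg$ is again proper over $U\times\R$, so $\Theta_*\kg\in\mathbb I^m$. Its restriction $\theta_*k$ to $t=1$ therefore lies in $I^m$. The same argument applies to $\Theta^{-1}$. Since $\Op_\Phi(k)=\Op_{\Phi'}(\theta_*k)$, the two classes agree.
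\end{proof}

\subsection{Flows in normal coordinates.}

Let $\ell_x=(\exp^\nabla_x)^{-1}$. It is a function defined near $x$, with values in $T_xM$.

\begin{lemma}\label{lem:pbw}
Suppose that $\nabla$ is compatible with $\F$. Let $Y_i\in\F^{a_i}$ for $1\le i\le l$, and put $a=\sum a_i$. Then the vector field $x\mapsto(Y_1\cdots Y_l\,\ell_x)(x)$ belongs to $\F^a$.
\end{lemma}

\begin{proof}
Let $\mathcal D^a_l$ be the real span of the non-empty products of at most $l$ vector fields whose weights add up to at most $a$. Consider the operators $D(Y_1,\dots,Y_l)\varphi=(\nabla^l\varphi)(Y_1,\dots,Y_l)$. They satisfy $D(Y)=Y$ and
\[
D(Y_1,\dots,Y_l)=Y_1\,D(Y_2,\dots,Y_l)-\sum_{i\ge2}D(Y_2,\dots,\nabla_{Y_1}Y_i,\dots,Y_l).
\]
By compatibility and induction, $D(Y_1,\dots,Y_l)\equiv Y_1\cdots Y_l$ modulo $\mathcal D^a_{l-1}$. Since $\F$ is a Lie filtration, permuting the factors does not change the product modulo $\mathcal D^a_{l-1}$. So the symmetrisation $D_{\rm sym}$ of $D(Y_1,\dots,Y_l)$ also satisfies $D_{\rm sym}\equiv Y_1\cdots Y_l$.

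For $l\ge2$ and $z\in T_xM$, differentiation along the geodesic gives
\[
(\nabla^l\ell_x)(z,\dots,z)=\frac{d^l}{ds^l}\Big|_{s=0}\ell_x(\exp^\nabla_xsz)=0.
\]
By polarisation, $(D_{\rm sym}\ell_x)(x)=0$. We may thus replace $Y_1\cdots Y_l$ by an element of $\mathcal D^a_{l-1}$. The lemma follows by induction from the case $l=1$, where $(Y\ell_x)(x)=Y(x)$.
\end{proof}

\subsection{Proof of \texorpdfstring{$1)\Rightarrow2)$}{1) implies 2)} of Theorem \ref{thm:main}.}

\begin{proof}
The statement is local, so we fix a generating family. We may assume $r\ge2$. The term of degree $l$ in the Taylor series of $v\mapsto\ell_x(\exp(v\cdot X)x)$ is $\frac1{l!}((v\cdot X)^l\ell_x)(x)$. By Lemma \ref{lem:pbw},
\[
\ell_x(\exp(v\cdot X)x)=v\cdot X(x)+\sum_{2\le|\beta|<r}v^\beta Z_\beta(x)+\sum_{|\beta|=r}v^\beta R_\beta(x,v),
\]
where $Z_\beta\in\F^{[\beta]}$ and $R_\beta(x,v)\in T_xM$ is smooth. Write $Z_\beta=\sum_jc_{j\beta}(x)X_j$, with $c_{j\beta}=0$ if $w_j>[\beta]$. Since the $X_j$ span $TM$, we can also write $R_\beta=\sum_jc_{j\beta}(x,v)X_j(x)$ with smooth coefficients. Put
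\[
\theta_j(x,v)=v_j+\sum_{2\le|\beta|\le r}c_{j\beta}\,v^\beta.
\]
For $|\beta|=r$ we have $[\beta]\ge r\ge w_j$, so $\theta$ is a weighted change of variables. By construction, $\Phi^{\exp}(x,v)=\Phi^\nabla(x,\theta(x,v))$. We conclude by \eqref{eq:groupoid}, Proposition \ref{prop:inv} and Lemma \ref{lem:BG}.
\end{proof}

\section{Recovering the filtration from the calculus.}\label{sec:nec}

\subsection{The vector fields of a given order.}

Let $\Ft^j$ be the sheaf of real vector fields $Z$ with $\sigma_Z\in S^j_\F$. It is a module containing $\F^j$. When the rank is not constant, $f$ in \eqref{eq:BG} is far from unique, and it need not be a polynomial when $q$ is. So the reverse inclusion requires an argument.

\begin{proposition}\label{prop:sat}
If \eqref{NV} holds, then $\Ft^j=\F^j$ for all $j\ge1$.
\end{proposition}

\begin{proof}
We work near a given point. Choose a generating family in which all weights are at least $w$, and in which $X_1$ has weight $w$ and does not vanish. Choose a $1$-form $\omega$ with $\omega(X_1)=1$.

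Let $\sigma_Z=f(x,\sigma)$ with $f\in S^j_\phg$. For $t>0$ we have $t^j\sigma_Z(x,\xi)=f^\sharp(x,\delta_t\sigma(x,\xi),t)$. We differentiate this identity in $\xi$ and evaluate at $\xi=t^{-w}\omega_x$. The result is
\begin{equation}\label{eq:ray}
t^jZ(x)=\sum_it^{w_i}c_i(x,t)X_i(x),\qquad c_i(x,t)=(\partial_{\eta_i}f^\sharp)\big(x,\eta(x,t),t\big),
\end{equation}
where $\eta_l(x,t)=t^{w_l-w}\omega(X_l)(x)$. The map $\eta(x,t)$ is smooth up to $t=0$, and its first component is $1$. By Lemma \ref{lem:sharp}, the $c_i$ are smooth up to $t=0$. Taking the real part of the $j$-th Taylor coefficient of \eqref{eq:ray} at $t=0$, we express $Z$ as a smooth combination of the $X_i$ with $w_i\le j$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}.}

\begin{proof}
Both $2)\Rightarrow3)$ and $4)\Rightarrow3)$ follow from \eqref{eq:algebra}.

Assume 3), and let $X\in\Ft^i$ and $Y\in\Ft^j$ have compact support. Since $\nabla$ is torsion-free, $\nabla^2\varphi$ is the Hessian of $\varphi$ in normal coordinates. As in Proposition \ref{prop:toy}, this gives
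\[
\nabla_XY=XY+\Op_\nabla(\sigma_X\sigma_Y).
\]
The first term on the right lies in $\Psi^{i+j}_{\nabla,\F}$ by 3), and so does the second, because $\sigma_X\sigma_Y\in S^{i+j}_\F$. By Lemma \ref{lem:BG},
\begin{equation}\label{eq:closed}
\nabla_{\Ft^i}\Ft^j\subset\Ft^{i+j}.
\end{equation}
If \eqref{NV} holds, this is 1), by Proposition \ref{prop:sat}.

In general, put $\G^0=0$, and let $\G^l$ be the module generated by $\F^l$, by $\G^{l-1}$ and by the $\nabla_{\G^i}\G^j$ with $i+j=l$ and $i,j\ge1$. By the Leibniz rule it is locally finitely generated. We have $\nabla_{\G^i}\G^j\subset\G^{i+j}$, and $\G$ is a Lie filtration because $[X,Y]=\nabla_XY-\nabla_YX$. By \eqref{eq:closed} and induction, $\F^l\subset\G^l\subset\Ft^l$. Lemma \ref{lem:add} then gives $S^m_\G=S^m_\F$. Applying $1)\Rightarrow2)$ to $\G$, we obtain $\Psi^m_{\nabla,\F}=\Psi^m_{\nabla,\G}=\Psi^m_\G$, which is 4).
\end{proof}

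The following example shows that $2)\Rightarrow1)$ needs a hypothesis. It is modelled on Macaulay's quartic curve, with exponents $0,1,3,4$, and on the closure of ideals studied by Ratliff and Rush \cite{RR}.

\begin{example}\label{ex:hole}
On $\R^3$, let $\F$ be the filtration of depth $6$ generated by
\[
x^i\partial_x\ \ (i=0,1),\qquad x^i\partial_y\ \ (i=0,1),\qquad x^i\partial_z\ \ (i=0,1,3,4),
\]
with weights $6-i$, $3-i$ and $6-i$ respectively. Let $\G$ be obtained by adding $Z=x^2\partial_z$ with weight $4$. Note that $Z\notin\F^4$.

The standard connection $\nabla^0$ is compatible with both. Indeed, for generators $X,Y$, the field $\nabla^0_XY$ vanishes unless $X$ is $\partial_x$ or $x\partial_x$, and then the weights add up to at least $7$. In particular both are Lie filtrations. The flat connection of the chart $(x,y,z+y^2/2)$ is $\nabla=\nabla^0+dy\otimes dy\otimes\partial_z$. It is compatible with $\G$. It is not compatible with $\F$, since $\nabla_{x\partial_y}(x\partial_y)=Z$.

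For each generator $Y$ of $\F$, one of $x^{\pm1}Y$ is also a generator. So $\sigma_Z\sigma_Y=\sigma_{x^{\mp1}Z}\,\sigma_{x^{\pm1}Y}$ is a product of the symbols of two generators of $\F$, with the same total weight. It follows that
\[
\sigma_Z\cdot\Big(1+\sum_j\sigma_{X_j}^{60/w_j}\Big)=Q(x,\sigma),
\]
where $X_j$ runs over the generators of $\F$ and $Q(x,\eta)$ is a polynomial in $\eta$ of weighted degree at most $64$. The exponents $60/w_j$ are even, so $Q/(1+\sum\eta_j^{60/w_j})\in S^4_\phg$ by Lemma \ref{lem:sharp}. Lemma \ref{lem:add} gives $S^m_\F=S^m_\G$, and therefore
\[
\Psi^m_{\nabla,\F}=\Psi^m_{\nabla,\G}=\Psi^m_\G=\Psi^m_{\nabla^0,\G}=\Psi^m_{\nabla^0,\F}=\Psi^m_\F.
\]
Thus 2) holds and 1) fails. We also see that distinct Lie filtrations can have the same groupoid calculus.
\end{example}

\section{Applications to Heisenberg manifolds, filtered manifolds and H\"ormander systems.}\label{sec:app}

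\subsection{Charts in which the Beals--Greiner formula is valid.}

We call a chart \emph{compatible} if its flat connection is.

\begin{proof}[Proof of Theorem \ref{thm:depth2}]
If $\F^2=\X$, then $\F^{i+j}=\X$ for all $i,j\ge1$. So every chart is compatible, and $1)\Rightarrow2)$ of Theorem \ref{thm:main} applies. On a Heisenberg manifold, an operator belongs to the calculus of \cite{BG} when its kernel is smooth off the diagonal and it is locally a Beals--Greiner operator. The groupoid calculus is local in the same sense, so the two coincide.
\end{proof}

Compatible charts also exist in some cases of arbitrary depth.

\begin{proposition}\label{prop:charts}
There is a compatible chart around every point in each of the following cases:
\begin{enumerate}
\item $M$ is a graded nilpotent Lie group with its left-invariant filtration.
\item $\dim M=2$ and \eqref{NV} holds.
\end{enumerate}
\end{proposition}

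\begin{proof}
For 1) we use the classical affine structure attached to an invertible derivation, see \cite{Sch}. Let $D$ act on the layer $\mathfrak g_j$ of the Lie algebra as multiplication by $j$, and put $\nabla_XY=D^{-1}[X,DY]$ for left-invariant fields. This connection is torsion-free because $D$ is a derivation. It is flat because $X\mapsto D^{-1}\mathrm{ad}_XD$ is a representation. It maps $\mathfrak g_i\times\mathfrak g_j$ to $\mathfrak g_{i+j}$, so its affine charts are compatible.

For 2), choose coordinates $(x,y)$ with $\partial_x\in\F^w$. Subtracting multiples of $\partial_x$, we obtain a generating family made of $\partial_x$ and of fields $Y_j=g_j\partial_y$. Then $\nabla\partial_x=0$, $\nabla_{\partial_x}Y_j=[\partial_x,Y_j]$ and $\nabla_{Y_i}Y_j=(\partial_yg_j)Y_i$.
\end{proof}

\subsection{Filtered manifolds and privileged coordinates.}

\begin{proposition}
Every filtered manifold has a compatible torsion-free connection $\nabla$. Hence its groupoid calculus of order $m$ is $\Op_\nabla(S^m_\F)$, up to smoothing operators.
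\end{proposition}

\begin{proof}
Choose a splitting of the filtration, and a direct sum $\nabla'$ of connections on the summands. Then $\nabla'$ preserves every $H^j$, so $\nabla_XY=\frac12(\nabla'_XY+\nabla'_YX+[X,Y])$ is a compatible torsion-free connection. Now apply Theorem \ref{thm:main}.
\end{proof}

Let $\Phi$ be a quantization map for an adapted frame $X_1,\dots,X_n$. The coordinates $z=\Phi(x,\cdot)^{-1}$ are \emph{privileged} at $x$ if $(X_{i_1}\cdots X_{i_l}z_j)(x)=0$ whenever $w_{i_1}+\dots+w_{i_l}<w_j$, see \cite{Bel}.

\begin{proof}[Proof of Theorem \ref{thm:priv}]
Define $\theta(x,v)=v+O(|v|^2)$ by $\Phi^{\exp}(x,v)=\Phi(x,\theta(x,v))$. Then $\partial_v^\beta\theta_j(x,0)=(X^{(\beta)}z_j)(x)$, where $X^{(\beta)}$ is the symmetrised product with $\beta_i$ factors $X_i$. By reordering, every product of the $X_i$ of total weight $a$ is a smooth combination of the $X^{(\beta)}$ with $[\beta]\le a$. So 1) holds exactly when $\theta$ is a weighted change of variables. Proposition \ref{prop:inv} gives $1)\Rightarrow2)$, and $2)\Rightarrow3)$ is trivial.

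Assume 3). We may suppose $n\ge2$, since $\theta$ is automatically weighted for $n=1$. As $\Phi(x,\cdot)$ is a local diffeomorphism, 3) says that $\theta_*$ is a bijection on the germs of $I^m$ at each point $(x,0)$. We work with such germs, in three steps.

\emph{Step 1: a vector field preserving $I^m$.} If $g$ has weighted order at least $l\ge0$, then multiplication by $t^{-l}g(x,\delta_tv)$ maps $\mathbb I^m$ to $\mathbb I^{m-l}$. By Proposition \ref{prop:kernels},
\begin{equation}\label{eq:mult}
gI^m\subset I^{m-l}.
\end{equation}
For a vector field $V=\sum V_j(x,v)\partial_{v_j}$, define $kV$ by $\langle kV,\varphi\rangle=\langle k,V\varphi\rangle$. Then $\widehat{kV}=\sum_ji\eta_j\widehat{V_jk}$. By \eqref{eq:mult}, the Euler field $E=\sum w_jv_j\partial_{v_j}$ preserves $I^m$. Hence so does its pull-back $E'$ by $\theta$. This field satisfies $E'\theta_j=w_j\theta_j$ and $E'=E+O(|v|^2)$. Let $\sum c_{j\beta}(x)v^\beta\partial_{v_j}$ be its Taylor series.

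\emph{Step 2: $c_{j\beta}=0$ whenever $[\beta]<w_j$.} Suppose not, and let $l>0$ be the largest value of $w_j-[\beta]$ for which $c_{j\beta}$ is not identically zero. Let $k\in I^m$, and let $f_0$ be the leading term of $\hat k$. By \eqref{eq:mult}, $kE'\in I^{m+l}$, and the term of degree $m+l$ of its Fourier transform is $Af_0$, where
\[
A=\sum_{w_j-[\beta]=l}i\,c_{j\beta}(x)\,\eta_j\,(-i\partial_\eta)^\beta.
\]
Since $kE'\in I^m$, the operator $A$ kills every smooth homogeneous function of degree $m$ on $\R^n\setminus0$.

Fix $x$ with $A\ne0$, let $d$ be the order of $A$ there, and let $W_j(v)$ be the sum of the $c_{j\beta}(x)v^\beta$ with $w_j-[\beta]=l$ and $|\beta|=d$. Apply $A$ to $\rho^me^{i\lambda\phi}$, with $\phi$ real and homogeneous of degree $0$. The coefficient of $\lambda^d$ gives $\sum_j\eta_jW_j(d\phi(\eta))=0$. At a given $\eta\ne0$, the differential $d\phi(\eta)$ can be any $v$ with $\sum w_jv_j\eta_j=0$. Hence $(W_j(v))_j$ is proportional to $(w_jv_j)_j$ for all $v\ne0$, that is,
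\[
w_iv_iW_j=w_jv_jW_i\qquad\text{for all }i,j.
\]
As $n\ge2$, it follows that $v_j$ divides $W_j$. But the monomials of $W_j$ have $[\beta]<w_j$. So all the $W_j$ vanish, which contradicts the choice of $d$.

\emph{Step 3: $\theta$ is weighted.} By Step 2, the operator $E'-E$, acting on monomials, raises $|\beta|$ and does not lower $[\beta]$. Among the monomials in the Taylor series of $\theta_j(x,\cdot)$, choose $v^\beta$ with $[\beta]$ minimal, and then with $|\beta|$ minimal. It does not occur in $(E'-E)\theta_j$. Comparing its coefficients in $E'\theta_j=w_j\theta_j$ gives $[\beta]=w_j$. So $\theta_j$ has weighted order at least $w_j$.
\end{proof}

\textbf{Remark:} Taking $\Phi=\Phi^\nabla$, we see that on a filtered manifold, condition 2 of Theorem \ref{thm:main} holds as soon as it holds for one order $m$.

\subsection{Obstructions in depth three.}

\begin{proof}[Proof of Theorem \ref{thm:depth3}, part 1]
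Put $R=x\partial_y-y\partial_x$. Then $\F^2$ is generated by $\partial_z$, $R$, $z\partial_x$ and $z\partial_y$, and $\F^3=\X$. So the $\partial_x$-component of every element of $\F^2$ vanishes on the line $y=z=0$. For any connection defined near $0$,
\[
\nabla_RR=-x\partial_x-y\partial_y+O(x^2+y^2).
\]
Its $\partial_x$-component on that line is $-x+O(x^2)$. Hence no connection is compatible near $0$, and Theorem \ref{thm:main} applies.
\end{proof}

By Theorem \ref{thm:depth2} and Proposition \ref{prop:charts}, this H\"ormander system has the smallest possible step and dimension. For the equiregular example we count jets, starting from a lemma of linear algebra.

\begin{lemma}\label{lem:plane}
Let $\lambda:\R^3\times\R^3\to\R^3$ be a bilinear map whose antisymmetric part is an isomorphism $\Lambda^2\R^3\to\R^3$. Then there is a plane $\Pi$ such that $\lambda(\Pi,\R^3)$ spans $\R^3$.
\end{lemma}

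\begin{proof}
Let $\mathcal L$ be the space of bilinear forms $\mu\circ\lambda$, with $\mu$ a linear form. It has dimension $3$ and contains no non-zero symmetric form. If there is no such plane, then for each covector $\xi\ne0$ some non-zero element of $\mathcal L$ vanishes on $\ker\xi\times\R^3$, and so has the form $\xi\otimes\gamma$.

Apply this to a basis $\xi_1,\xi_2,\xi_3$ and to $\xi_4=\xi_1+\xi_2+\xi_3$. The forms $\xi_i\otimes\gamma_i$, $i\le3$, are a basis of $\mathcal L$. Expanding $\xi_4\otimes\gamma_4$ in this basis shows that each $\gamma_i$ is proportional to $\gamma_4$. Then $\mathcal L$ contains the symmetric form $\gamma_4\otimes\gamma_4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth3}, part 2]
We consider distributions $H^1$ on open subsets of $\R^{10}$ spanned by
\begin{equation}\label{eq:graph}
X_j=\partial_j+\sum_{i=4}^{10}a_j^i(x)\,\partial_i,\qquad j=1,2,3.
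\end{equation}
The space $J^l$ of $l$-jets of $a$ at $0$ has dimension $21\binom{l+10}{10}$. Let $A_l\subset J^l$ be the set of jets of those germs which have growth vector $(3,6,10)$ and admit a compatible chart around $0$. We bound the size of $A_l$.

Take such a germ, and write it in a compatible chart centred at $0$. Then $(X,Y)\mapsto\nabla_XY$ induces a bilinear map $\lambda:H^1_0\times H^1_0\to H^2_0/H^1_0$, whose antisymmetric part is given by the bracket. Let $\Pi$ be as in Lemma \ref{lem:plane}. A linear change of coordinates does not affect $\nabla$, so we may assume
\[
\Pi=\langle\partial_2,\partial_3\rangle,\qquad H^1_0=\langle\partial_1,\partial_2,\partial_3\rangle,\qquad H^2_0=\langle\partial_1,\dots,\partial_6\rangle.
\]
In these coordinates $H^1$ again has the form \eqref{eq:graph}, with coefficients which we write $(b_j,c_j)\in\R^3\times\R^4$. The nine vectors $\nabla_{X_i}X_j=(0,X_ib_j,X_ic_j)$ lie in $H^2\cap(\{0\}\times\R^7)$, which has rank $3$. By the choice of $\Pi$, there are three pairs $(i,j)$ with $i\in\{2,3\}$ such that the matrix $B$ with columns $X_ib_j$ is invertible near $0$. If $C$ is the matrix with the corresponding columns $X_ic_j$, we get
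\[
X_1c_j=CB^{-1}X_1b_j,\qquad j=1,2,3.
\]
The fields $X_2$ and $X_3$ do not involve $\partial_1$. So these equations express $\partial_1c$ as a rational function of $b$, $c$, the first derivatives of $b$, and the $\partial_ic$ with $i\ge2$.

We differentiate, and argue by induction on the number of derivatives $\partial_1$. It follows that the $l$-jet of $c$ at $0$ is a rational function of the $l$-jets of the $9$ functions $b$ and of the $12$ functions $c|_{x_1=0}$. There are finitely many choices for the three pairs. The $l$-jet of $a$ in the original coordinates is a rational function of the $l$-jet of $(b,c)$ and of the $(l+1)$-jet of the chart. By the Tarski--Seidenberg theorem \cite{BCR}, $A_l$ lies in a semialgebraic set of dimension at most
\[
9\binom{l+10}{10}+12\binom{l+9}{9}+10\binom{l+11}{10}=\big(19+O(1/l)\big)\binom{l+10}{10}.
\]
For $l$ large, $A_l$ is therefore contained in a finite union of submanifolds of $J^l$ of codimension greater than $10$.

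Identify jets at any point with $J^l$ by translation. By Thom's transversality theorem \cite{Hirsch}, for a dense set of smooth maps $a$ on a ball of $\R^{10}$, the map $x\mapsto j^l_xa$ is transverse to these submanifolds, and so avoids them.

The growth vector $(3,6,10)$ does occur: divide the free nilpotent Lie algebra of step $3$ on three generators, whose layers have dimensions $3,3,8$, by a subspace of dimension $4$ of its last layer. These ranks are maximal, so they persist near $0$ under small perturbations. We thus obtain a distribution with growth vector $(3,6,10)$ near $0$ which has no compatible chart on any open set. Theorem \ref{thm:main} and the remark after the proof of Theorem \ref{thm:priv} finish the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMY} I.~Androulidakis, O.~Mohsen, R.~Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.
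\bibitem{BG} R.~Beals, P.~Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Studies 119, Princeton, 1988.
\bibitem{Bel} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996.
\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{CP} W.~Choi, R.~Ponge, \emph{Tangent maps and tangent groupoid for Carnot manifolds}, Differential Geom. Appl. 62 (2019).
\bibitem{CY} N.~Couchet, R.~Yuncken, \emph{On polyhomogeneous symbols and the Heisenberg pseudodifferential calculus}, arXiv:2210.15391.
\bibitem{DH1} S.~Dave, S.~Haller, \emph{Graded hypoellipticity of BGG sequences}, Ann. Global Anal. Geom. 62 (2022).
\bibitem{DH2} S.~Dave, S.~Haller, \emph{The heat asymptotics on filtered manifolds}, arXiv:1712.07104.
\bibitem{DS} C.~Debord, G.~Skandalis, \emph{Adiabatic groupoid, crossed product by $\R^*_+$ and pseudodifferential calculus}, Adv. Math. 257 (2014).
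\bibitem{EM} C.~Epstein, R.~Melrose, \emph{The Heisenberg algebra, index theory and homology}, unpublished manuscript.
\bibitem{vEY} E.~van Erp, R.~Yuncken, \emph{A groupoid approach to pseudodifferential calculi}, J. Reine Angew. Math. 756 (2019).
\bibitem{FFF} C.~Fermanian-Kammerer, V.~Fischer, S.~Flynn, \emph{Quantization on filtered manifolds}, arXiv:2412.17448.
\bibitem{HH} A.~R.~Haj Saeedi Sadegh, N.~Higson, \emph{Euler-like vector fields, deformation spaces and manifolds with filtered structure}, Doc. Math. 23 (2018).
\bibitem{Hirsch} M.~Hirsch, \emph{Differential topology}, Springer, 1976.
\bibitem{LM} Y.~Loizides, E.~Meinrenken, \emph{Differential geometry of weightings}, Adv. Math. 424 (2023).
\bibitem{Mc1} E.~McDonald, \emph{$L_p$ estimates in the Androulidakis--Mohsen--Yuncken calculus}, arXiv:2410.13701.
\bibitem{Mc2} E.~McDonald, \emph{Connes' trace theorem and the log-polyhomogeneous calculus for Carnot manifolds}, arXiv:2601.17794.
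\bibitem{Melin} A.~Melin, \emph{Lie filtrations and pseudo-differential operators}, preprint, 1982.
\bibitem{NS} A.~Nagel, E.~M.~Stein, \emph{Lectures on pseudo-differential operators}, Mathematical Notes 24, Princeton, 1979.
\bibitem{RR} L.~J.~Ratliff, D.~E.~Rush, \emph{Two notes on reductions of ideals}, Indiana Univ. Math. J. 27 (1978).
\bibitem{Sch} J.~Scheuneman, \emph{Affine structures on three-step nilpotent Lie algebras}, Proc. Amer. Math. Soc. 46 (1974).
\bibitem{Widom} H.~Widom, \emph{A complete symbolic calculus for pseudodifferential operators}, Bull. Sci. Math. 104 (1980).
\end{thebibliography}

\end{document}
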